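\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Codimension-two restriction by integration by parts]
{The endpoint restriction estimate in codimension two\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhang proved that an $L^2$-normalized Laplace eigenfunction of
frequency $\lambda$ has $L^2$ norm $O(\lambda^{1/2})$ on a totally geodesic
submanifold of codimension two. We give a short proof, in every dimension,
that uses no parametrix, oscillatory integrals or spectral theory. It rests on
one multiplier identity, in which the multiplier is a truncated Hilbert
transform in the square of the distance to the submanifold. We also shorten
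the proof of their companion theorem on curves of nonvanishing curvature in
three-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge3$. Write
$\|\cdot\|$ for the norm of $L^2(M)$, and let
$-\Delta_ge_\lambda=\lambda^2e_\lambda$ with $\lambda\ge0$. Let $\Sigma$ be a
smooth submanifold of codimension two. If $\Sigma$ is not compact, norms on
$\Sigma$ are taken, as usual, over a fixed compact subset.

\subsection*{Known results}
Burq, G\'erard and Tzvetkov \cite{BGT} proved that
$\|e_\lambda\|_{L^2(\Sigma)}\le C(\lambda\log\lambda)^{1/2}\|e_\lambda\|$ for
$\lambda\ge2$; see also Hu \cite{Hu}. The logarithm-free bound
\begin{equation}\label{goal}
\|e_\lambda\|_{L^2(\Sigma)}\le C(1+\lambda)^{1/2}\|e_\lambda\|,
\end{equation}
which is sharp on the sphere, was proved by Chen and Sogge \cite{CS} for
geodesics in three-manifolds. The main theorem of Wang and Zhang
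\cite[Theorem~2]{WZ} is that \eqref{goal} holds for every totally geodesic
$\Sigma$, in every dimension. They also proved \eqref{goal} for curves of
nonvanishing geodesic curvature when $n=3$ \cite[Theorem~3]{WZ}. Recently
\cite{WZ2} they showed that \eqref{goal} can fail for smooth $\Sigma$, where the
optimal general bound is $o((\lambda\log\lambda)^{1/2})$, and that it holds when
$(M,g)$ and $\Sigma$ are real analytic. The latter proof uses the Bargmann
transform and the Stein--Street theorem on singular Radon transforms.

The only proof we know of the totally geodesic theorem for smooth metrics in
all dimensions is the one in \cite{WZ}. After a $TT^*$ argument, it expands the
wave kernels of both $M$ and $\Sigma$ by the Hadamard parametrix and compares
the main term with a spectral projector of $\Sigma$. The errors are controlled
by stationary phase and three applications of the oscillatory integral
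estimate \cite[Proposition~6.3]{BGT}.

\subsection*{What is new}
We prove that theorem with none of these tools, in the form of a trace
inequality for arbitrary functions.

\begin{theorem}\label{main}
Let $\Sigma$ be totally geodesic of codimension two. There is a constant $C$
such that, for all $u\in C^\infty(M)$ and all $E\in\R$,
\begin{equation}\label{trace}
\|u\|_{L^2(\Sigma)}^2\le
C\,\|u\|\,\bigl(\|u\|_{H^1(M)}+\|(\Delta_g+E)u\|\bigr).
\end{equation}
In particular, \eqref{goal} holds.
\end{theorem}

To get \eqref{goal}, take $u=e_\lambda$ and $E=\lambda^2$, and note that
$\|e_\lambda\|_{H^1}^2=(1+\lambda^2)\|e_\lambda\|^2$. The same bound follows for
any sum $u$ of eigenfunctions with frequencies in $[\lambda,\lambda+1]$, since
both terms in the bracket are then at most $C(1+\lambda)\|u\|$.

The whole proof is in Section~\ref{sec:main}. It uses Fermi coordinates,
integration by parts and Plancherel's theorem on the line. The idea is to use
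the variable $s=r^2$, where $r$ is the distance to $\Sigma$, and to commute the
Laplacian with the Hilbert transform in $s$. The radial part of the Laplacian
produces the trace on $\Sigma$. The angular part produces a term with a
favourable sign. The tangential part produces difference quotients of the
metric in $s$, which are bounded because $\Sigma$ is totally geodesic.

The multiplier method is classical (Rellich, Morawetz), and Rellich identities
have been used to study restrictions to hypersurfaces, for example in
\cite{CTZ,CHT}. A Hilbert transform appears in \cite{CS}, but there it acts
along the geodesic. We have not seen the present multiplier in the literature.

Section~\ref{sec:curves}, which is independent of Section~\ref{sec:main},
proves the companion theorem of \cite{WZ}.

\begin{theorem}\label{curves}
If $n=3$ and $\Sigma$ is a smooth curve segment of nonvanishing geodesic
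curvature, then \eqref{goal} holds.
\end{theorem}

Here the simplification is more modest. We keep the reduction of \cite{CS,WZ}
to an operator on an interval, and the cut at scale $\lambda^{-1/3}$ from
\cite{WZ}. One integration by parts then replaces the dyadic decomposition.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Multiplying $u$ by a fixed smooth cutoff increases the right side of
\eqref{trace} by at most a constant factor, independent of $E$. So does taking
real or imaginary parts. We may therefore assume that $u\ne0$ is real and
compactly supported in one small Fermi chart
\[
(x,y)\mapsto\exp_x\bigl(y_1\nu_1(x)+y_2\nu_2(x)\bigr),\qquad |y|<r_0\le1.
\]
Here $x=(x_1,\dots,x_{n-2})$ are coordinates on $\Sigma$, and $\nu_1,\nu_2$ is
an orthonormal normal frame. In these coordinates put
\[
D=\sum_{a,b}\partial_a\,g^{ab}\,\partial_b,\qquad f=(D+E)u.
\]
Since $D-\Delta_g$ has order one, it suffices to prove
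\begin{equation}\label{local}
\int u(x,0)^2\,dx\le C\|u\|\bigl(\|u\|_{H^1}+\|f\|\bigr).
\end{equation}

\subsection*{Step 1. The operator in the variable $s=r^2$}
Let $i,j$ index the $x$ variables and $\alpha,\beta,\gamma$ the $y$ variables.
Write $y=r(\cos\theta,\sin\theta)$. At $y=0$ we have $g_{i\alpha}=0$ and
$g_{\alpha\beta}=\delta_{\alpha\beta}$. The lines through $y=0$ with $x$ fixed
are geodesics, so at $y=0$ we also have
$\nabla_{\partial_\alpha}\partial_\beta=0$, and hence
$\partial_\gamma g_{\alpha\beta}=0$. Finally
$\partial_\alpha g_{ij}=-2g(\mathrm{II}(\partial_i,\partial_j),\nu_\alpha)=0$
there, because the second fundamental form vanishes. This is our only use of
the hypothesis on $\Sigma$. Inverting the matrix of $g$ gives
\begin{equation}\label{fermi}
g^{ij}=g^{ij}(x,0)+O(r^2),\qquad g^{i\alpha}=O(r),\qquad
g^{\alpha\beta}=\delta_{\alpha\beta}+O(r^2).
\end{equation}

Put $z=(x,\theta)$. By the Gauss lemma for tubes \cite[Chapter~2]{Gray},
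$\partial_r$ is a unit vector orthogonal to the level sets of $r$. Therefore
\[
|du|_g^2=u_r^2+r^{-2}u_\theta^2+B\nabla_zu\cdot\nabla_zu,
\]
where, with $\omega=r\,d\theta=\cos\theta\,dy_2-\sin\theta\,dy_1$, the symmetric
matrix $B$ has entries
\[
B^{ij}=g^{ij},\qquad B^{i\theta}=\frac{g(dx_i,\omega)}{r},\qquad
B^{\theta\theta}=\frac{g(\omega,\omega)-1}{r^2}.
\]
By \eqref{fermi}, all these entries are smooth in $(r,z)$ up to $r=0$, and
$\partial_rB^{ij}=O(r)$.

Now set $s=r^2$, so that $dx\,dy=\frac12\,ds\,dz$. Since $-D$ is the operator of
the quadratic form $\int|du|_g^2\,dx\,dy$, for $s>0$ we have
\begin{equation}\label{D}
D=4\,\partial_s\,s\,\partial_s+s^{-1}\partial_\theta^2
+\operatorname{div}_zB(s)\nabla_z .
\end{equation}
We regard $u$ and $f$ as functions of $s$ with values in $L^2(dz)$, whose inner
product and norm are denoted by $\ip{\cdot}{\cdot}$ and $\|\cdot\|_z$. Thus
$\|u(0)\|_z^2$ is $2\pi$ times the left side of \eqref{local}. All integrals in
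$s$ and $t$ below are over $(0,r_0^2)$. Define
\[
w(s)=\frac{u_\theta(s)}{s},\qquad
b(s,t)=\Bigl\langle\frac{B(s)-B(t)}{s-t}\nabla_zu(s),\nabla_zu(t)\Bigr\rangle .
\]
The entries $B^{ij}$ are Lipschitz in $s$, so their difference quotients are
bounded. The other entries are Lipschitz in $\sqrt s$, so their difference
quotients are $O(1/(\sqrt s+\sqrt t))$. As $1/(\sqrt s+\sqrt t)$ is at most each
of $s^{-1/2}$, $t^{-1/2}$ and $(st)^{-1/2}$, we obtain
\begin{equation}\label{b}
|b(s,t)|\le CN(s)N(t),\qquad \int N(s)^2\,ds\le C\|u\|_{H^1}^2,
\end{equation}
where $N(s)=\|\nabla_xu(s)\|_z+s^{-1/2}\|u_\theta(s)\|_z$.

\subsection*{Step 2. The identity}
For a smooth, real, even function $k$ on $\R$, let
\[
Q(k)=\iint\Bigl[4k''(s-t)\ip{u(s)}{u(t)}+k(s-t)\ip{w(s)}{w(t)}
-k(s-t)\,b(s,t)\Bigr]ds\,dt .
\]
Because $u$ is smooth in $(x,y)$, the functions $u_s$, $(su_s)_s$, $w$ and
$w_\theta$ are $O(s^{-1/2})$. So this integral and the ones below converge
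absolutely. We claim that if $k(0)=0$ and $K(h)=k(h)/h$, then
\begin{equation}\label{identity}
Q(k)=2\iint K(s-t)\ip{f(s)}{u(t)}\,ds\,dt .
\end{equation}

Indeed, $K$ is smooth and odd. Hence the term containing $E$ vanishes, and the
right side equals
\[
\iint K(s-t)\bigl[\ip{Du(s)}{u(t)}-\ip{u(s)}{Du(t)}\bigr]\,ds\,dt .
\]
The three terms of \eqref{D} give the three terms of $Q(k)$. For the first,
integrate by parts twice in $s$, respectively $t$, and use
\[
(\partial_s\,s\,\partial_s-\partial_t\,t\,\partial_t)K(s-t)
=(s-t)K''(s-t)+2K'(s-t)=k''(s-t).
\]
There are no boundary terms, since $su$ and $su_s$ vanish at both endpoints.
For the other two, integration by parts in $z$ turns the bracket into
\[
\Bigl(\frac1t-\frac1s\Bigr)\ip{u_\theta(s)}{u_\theta(t)}-(s-t)\,b(s,t)
=(s-t)\bigl[\ip{w(s)}{w(t)}-b(s,t)\bigr].
\]
This proves \eqref{identity}.

\subsection*{Step 3. A difference of two Gaussians}
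Let $\psi_\mu(h)=e^{-\mu^2h^2}$ for $\mu>0$. Its Fourier transform
$\widehat{\psi_\mu}(\xi)=\int e^{-ih\xi}\psi_\mu(h)\,dh$ is positive and has
integral $2\pi$. Take $k=\psi_\Lambda-\psi_\mu$. Then $K$ is a Schwartz function
and
\[
\|\widehat K\|_{L^\infty}\le\|(\widehat K)'\|_{L^1}
=\|\widehat k\|_{L^1}\le4\pi .
\]
So \eqref{identity} and Plancherel's theorem give, uniformly in $\Lambda,\mu>0$,
\begin{equation}\label{one}
Q(\psi_\Lambda)-Q(\psi_\mu)\le C\|f\|\,\|u\| .
\end{equation}

The second term of $Q(\psi_\Lambda)$ is nonnegative: with $w$ extended by zero,
it equals
$\frac1{2\pi}\int\widehat{\psi_\Lambda}(\xi)\|\widehat w(\xi)\|_z^2\,d\xi$.
For the other two terms we use Young's inequality, \eqref{b}, and the bounds
$\|\psi_\Lambda''\|_{L^1}\le C\Lambda$ and $\|\psi_\Lambda\|_{L^1}\le C/\Lambda$.
This gives
\begin{equation}\label{two}
Q(\psi_\Lambda)\ge-C\Lambda\|u\|^2-C\Lambda^{-1}\|u\|_{H^1}^2 .
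\end{equation}

In the first term of $Q(\psi_\mu)$, write
$\psi_\mu''(s-t)=-\partial_s\partial_t\psi_\mu(s-t)$ and integrate by parts once
in each variable. That term becomes
\[
-4\Bigl[\|u(0)\|_z^2+2\int\psi_\mu(s)\ip{u_s(s)}{u(0)}\,ds
+\iint\psi_\mu(s-t)\ip{u_s(s)}{u_s(t)}\,ds\,dt\Bigr].
\]
Let $\mu\to\infty$. By dominated convergence, these two integrals tend to zero,
and so do the other two terms of $Q(\psi_\mu)$. Hence
\begin{equation}\label{three}
Q(\psi_\mu)\to-4\|u(0)\|_z^2 .
\end{equation}
Together, \eqref{one}, \eqref{two} and \eqref{three} yield
\[
4\|u(0)\|_z^2\le
C\bigl(\|f\|\,\|u\|+\Lambda\|u\|^2+\Lambda^{-1}\|u\|_{H^1}^2\bigr).
\]
The choice $\Lambda=\|u\|_{H^1}/\|u\|$ gives \eqref{local} and proves
Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{curves}}\label{sec:curves}

Let $\gamma:I\to M$ parametrize the curve by arc length, and let $\kappa>0$ be
its geodesic curvature. We may assume that the compact interval $I$ is short
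and that $\|e_\lambda\|=1$. We may also assume $\lambda\ge1$, since the other
eigenfunctions span a finite-dimensional space.

\subsection*{Step 1. The distance along the curve}
We derive the standard expansion (compare \cite[Lemma~4.5]{BGT}). Fix $s$, and
let $X(h)$ be the position of $\gamma(s+h)$ in normal coordinates centred at
$\gamma(s)$. The symmetric matrix $g(X)-\mathrm{Id}$ is $O(h^2)$ and annihilates
$X$, by the Gauss lemma. Since $X'=X/h+O(h)$ and $g(X',X')=1$, the Euclidean
norm satisfies $|X'|^2=1+O(h^4)$. At $h=0$ we thus have $X'\cdot X''=0$ and
$X'\cdot X'''=-|X''|^2=-\kappa(s)^2$. Hence
\[
d_g(\gamma(s+h),\gamma(s))^2=|X(h)|^2=h^2-\tfrac1{12}\kappa(s)^2h^4+O(h^5).
\]
The left side is smooth in $(s,h)$, so Taylor's formula gives
\begin{equation}\label{phi}
\phi(t,s):=\sgn(t-s)\,d_g(\gamma(t),\gamma(s))=(t-s)-c(t,s)(t-s)^3,
\end{equation}
with $c$ smooth and $c(s,s)=\kappa(s)^2/24$. As $I$ is short, there is $c_0>0$
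such that
\begin{equation}\label{mixed}
\phi_{ts}(t,s)\ge c_0(t-s)\qquad\text{for }t\ge s .
\end{equation}

\subsection*{Step 2. Reduction to an operator on $I$}
Let $P=\sqrt{-\Delta_g}$. We quote Hadamard's classical description of the wave
kernel in three dimensions (\cite[\S17.4]{Hor}, \cite[Theorem~3.1.5]{Sogge}).
There is $\tau_0>0$ such that, for $0<\tau<\tau_0$ and $d=d_g(x,y)<\tau_0$,
\[
\frac{\sin\tau P}{P}(x,y)=\frac{a(x,y)}{4\pi d}\,\delta(\tau-d)+V(\tau,x,y),
\]
where $a$ is smooth, $a(x,x)=1$, and $V$ is a bounded function.

Choose an even Schwartz function $\chi\ge0$ with $\chi(0)=1$ and
$\widehat\chi$ supported in $(-\tau_0,\tau_0)$. Set
\[
\Pi=\chi(P-\lambda)+\chi(P+\lambda)
=-\frac2\pi\int_0^\infty\bigl(\widehat\chi(\tau)\cos\lambda\tau\bigr)'\,
\frac{\sin\tau P}{P}\,d\tau .
\]
This operator has a smooth kernel, equal near the diagonal to
\[
\frac{a(x,y)}{2\pi^2d}
\bigl(\lambda\widehat\chi(d)\sin\lambda d-\widehat\chi'(d)\cos\lambda d\bigr)
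+O(\lambda).
\]
Using $a\widehat\chi(d)=\widehat\chi(0)+O(d)$, $\widehat\chi'(d)=O(d)$ and
\eqref{phi}, we get
\[
\Pi(\gamma(t),\gamma(s))
=\frac{\widehat\chi(0)}{2\pi^2}\,\lambda\,S(t,s)+O(\lambda),
\qquad S(t,s)=\frac{\sin\lambda\phi(t,s)}{t-s}.
\]
Expand $\Pi$ in an orthonormal eigenbasis containing $e_\lambda$. All
coefficients are nonnegative, and that of $e_\lambda$ is at least $1$. So for
$F\in L^2(I)$,
\[
\Bigl|\int_I e_\lambda(\gamma(t))\overline{F(t)}\,dt\Bigr|^2
\le\iint_{I\times I}\Pi(\gamma(t),\gamma(s))F(s)\overline{F(t)}\,ds\,dt .
\]
It remains to show that the kernel $S$ defines an operator on $L^2(I)$ whose
norm is bounded independently of $\lambda$.

\subsection*{Step 3. The operator bound}
Put $\varepsilon=\lambda^{-1/3}$. By \eqref{phi}, the part of $S$ with
$|t-s|\le\varepsilon$ differs from the convolution kernel
$\mathbf 1_{|h|\le\varepsilon}\,h^{-1}\sin\lambda h$, $h=t-s$, by at most
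$C\lambda h^2\mathbf 1_{|h|\le\varepsilon}$. This error has integral $O(1)$. The
convolution kernel has Fourier transform
$\operatorname{Si}(\varepsilon(\lambda+\xi))
+\operatorname{Si}(\varepsilon(\lambda-\xi))$, where
$\operatorname{Si}(p)=\int_0^p h^{-1}\sin h\,dh$ is a bounded function. So this
part of $S$ has operator norm $O(1)$.

For the rest of $S$, by transposition and complex conjugation, it suffices to
bound the operator $T$ with kernel
$\mathbf 1_{t-s>\varepsilon}\,e^{i\lambda\phi(t,s)}/(t-s)$. The kernel $L$ of
$T^*T$ is Hermitian, and for $\ell=s-\sigma>0$ it is
\[
L(s,\sigma)=\int_{t\in I,\ t>s+\varepsilon}
\frac{e^{-i\lambda\Phi(t)}}{(t-s)(t-\sigma)}\,dt,
\qquad\Phi(t)=\phi(t,s)-\phi(t,\sigma).
\]
Taking absolute values gives $|L|\le1/\varepsilon$. Also
$\Phi'(t)\ge\frac12c_0\ell(t-\sigma)$ by \eqref{mixed}, and $|\Phi''|\le C\ell$.
Since $t-\sigma\ge\max(\ell,t-s)$, the function
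$q(t)=[(t-s)(t-\sigma)\Phi'(t)]^{-1}$ satisfies
\[
0<q\le\frac{C}{\ell^3(t-s)},\qquad |q'|\le\frac{Cq}{t-s}.
\]
One integration by parts in $L=\int q\,\Phi'e^{-i\lambda\Phi}\,dt$ now gives
$|L|\le C/(\lambda\varepsilon\ell^3)=C\varepsilon^2/\ell^3$. Finally,
\[
\int_0^\infty\min\bigl(\varepsilon^{-1},\varepsilon^2\ell^{-3}\bigr)\,d\ell
=\frac32,
\]
so Schur's test bounds $T^*T$ independently of $\lambda$. This proves
Theorem~\ref{curves}. \qed

\end{document}
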